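\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}

\def\Z{{\mathbb Z}} \def\R{{\mathbb R}} \def\C{{\mathbb C}} \def\F{{\mathbb F}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\newcommand{\eps}{\varepsilon}
\newcommand{\define}[1]{\textbf{#1}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Forcing Higher-Multiplicity Intersections\\ without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove a topological Tverberg theorem that holds for every multiplicity $r$ and every dimension $d$:
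{\it If a map of the $(r(d+1)-1)$-simplex to a $d$-dimensional space has acyclic point preimages on every face, then the images of some $r$ pairwise disjoint faces have a common point.}
The dimension of the simplex is optimal. For this class of maps we thus obtain the bound conjectured by Blagojevi\'c, Frick and Ziegler.

The result follows from a coincidence theorem in which the target space is arbitrary and whose proof uses no group action. From the same theorem we deduce the dual Tverberg conjecture of Karasev, previously known for prime powers and in the plane:
{\it Any $r(d+1)$ hyperplanes in general position in $\R^d$ can be split into $r$ groups forming simplices with a common interior point.}
We also obtain, for every $r$, a Tverberg theorem for sections of a vector bundle with nonzero Euler class. It gives the conclusion of the Tverberg--Vre\'cica conjecture in codimension $d$, for arbitrary multiplicities, with $d$ additional points in each set.

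Finally, we show by an example with $r=2$ that the hypothesis on fibers in the coincidence theorem cannot be replaced by a bound on the dimension of the target.
\end{abstract}

\tableofcontents

\section{Main results}

\subsection{Almost $r$-embeddings of a simplex for arbitrary $r$}\label{s:main}

The letters $r,d,n$ stand for positive integers. All spaces are metrizable and all maps are continuous. Cohomology is \v Cech cohomology with coefficients in a fixed field $\F$. Let
$$\Delta=\Delta^{n-1}:=\{x\in\R^n\ :\ x_v\ge0,\ x_1+\ldots+x_n=1\}.$$
We identify a face $\sigma$ of $\Delta$ with its vertex set $\sigma\subset[n]:=\{1,\ldots,n\}$, and write $\mathring\sigma$ for its relative interior. A map $f\colon\Delta\to Y$ is an \define{almost $r$-embedding} if no point of $Y$ belongs to the images of $r$ pairwise disjoint faces.

By Tverberg's theorem \cite{Tv}, no affine map $\Delta^{(r-1)(d+1)}\to\R^d$ is an almost $r$-embedding. The same is true for continuous maps when $r$ is a prime power \cite{BSS,Oz,Vo}. For all other $r$ it is false in high dimensions, by work of \"Ozaydin, Gromov, Blagojevi\'c, Frick, Ziegler, Mabillard and Wagner \cite{Oz,Gr,Fr,BFZ,MW}. Avvakumov, Mabillard, Skopenkov and Wagner \cite{AMSW} gave counterexamples for all $d\ge2r+1$. For large $d$, almost $r$-embeddings of much larger simplices were found in \cite{AKS}.

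This raises the question of what does hold for arbitrary $r$. Blagojevi\'c, Frick and Ziegler \cite[Conjecture 5.5]{BFZ} proposed that $r(d+1)$ vertices always suffice, i.e., that there is no almost $r$-embedding $\Delta^{r(d+1)-1}\to\R^d$. This is known if $r$ or $r+1$ is a prime power, or if $2r+1$ is a prime \cite[\S3]{FS}. The proof for all $r$ announced in \cite{FS} is incomplete, see the erratum there. All these cases come down to a Borsuk--Ulam theorem for a $p$-group. The same dependence on primes appears in several questions about ordinary convex hulls, see \S\ref{s:appl}.

We replace the arithmetic condition on $r$ by a homological condition on the map.

\begin{Theorem}\label{t:acyclic}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $f\colon\Delta^{r(d+1)-1}\to Y$ be a map to a space of covering dimension at most $d$. If every nonempty intersection of a point preimage with a face is acyclic, then $f$ is not an almost $r$-embedding.

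More generally, let $e\ge0$, $\dim Y\le d$ and $n\ge r(d+e+1)$. If $f\colon\Delta^{n-1}\to Y$ satisfies $H^i(f^{-1}y\cap\sigma)=0$ for all $i>e$, all $y\in Y$ and all faces $\sigma$, then $f$ is not an almost $r$-embedding.

\item For all $r\ge2$ and $d$ there is an almost $r$-embedding of $\Delta^{r(d+1)-2}$ in a $d$-dimensional polyhedron for which every nonempty intersection of a point preimage with a face is contractible.
\end{enumerate}
\end{Theorem}

Maps to $d$-dimensional polyhedra were considered by Karasev \cite{Ka12}, who obtained the bound $r(d+1)-1$ for prime powers $r$ and showed that it cannot be lowered. Part (b) only adds that an example of this kind satisfies the hypothesis of (a). We do not prove the conjecture of \cite{BFZ} for arbitrary continuous maps. Theorem \ref{t:example} below exhibits an obstacle to doing so by our method.

Here is a first consequence.

\begin{Corollary}\label{c:cat}
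Any $r(d+1)$ points in a complete $\mathrm{CAT}(0)$ space of dimension at most $d$ can be split into $r$ sets whose closed convex hulls have a common point.
\end{Corollary}

\begin{proof}
Denote the points by $q_1,\ldots,q_n$. For $x\in\Delta$ the function $\sum_v x_v\dist(\cdot,q_v)^2$ has a unique minimum point $f(x)$. It depends continuously on $x$ and lies in the closed convex hull of $\{q_v:x_v>0\}$ \cite[\S4, \S6]{St}. A common minimum point of two functions also minimizes their convex combinations. So the point preimages of $f$ are convex, and Theorem \ref{t:acyclic}.a applies.
\end{proof}

\subsection{Idea of the proofs: the Coincidence Theorem}\label{s:idea}

For the applications we need a version of Theorem \ref{t:acyclic} in which the map may be multivalued and the dimension of the target is not restricted.

Let $Z$ be a compact space and $p\colon Z\to\Delta^{n-1}$ a map. The \define{support} of $z\in Z$ is the set of those $v\in[n]$ for which the coordinate $p_v(z)$ is positive. The map $p$ is \define{essential} if
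$$p^*\colon H^{n-1}(\Delta,\partial\Delta)\to H^{n-1}(Z,p^{-1}\partial\Delta)$$
is nonzero. For a map $f\colon Z\to Y$, a point $y\in Y$ and a face $\sigma$ put
$$Z_{y,\sigma}:=f^{-1}y\cap p^{-1}\mathring\sigma.$$
We call $f$ a \define{$d$-Leray map} if
$$H^i_c(Z_{y,\sigma})=0\quad\text{for all } y,\ \sigma\ \text{ and }\ i<\dim\sigma-d,$$
where $H_c$ is cohomology with compact supports. For example, this holds if each $Z_{y,\sigma}$ is a topological disjoint union of open cells of dimension at least $\dim\sigma-d$. For $Z=\Delta$ and $p=\mathrm{id}$ the condition says, by Alexander duality, that the sets $\sigma\setminus f^{-1}y$ have no homology in degrees $d$ and higher. This explains the name.

\begin{Theorem}[Coincidence]\label{t:coin}
Assume that
\begin{itemize}
\item $Z$ is a compact space and $p\colon Z\to\Delta^{n-1}$ is essential,
\item $f\colon Z\to Y$ is a $d$-Leray map to an arbitrary space,
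\item $n\ge r(d+1)$.
\end{itemize}
Then there are points $z_1,\ldots,z_r\in Z$ with pairwise disjoint supports such that $fz_1=\ldots=fz_r$.
\end{Theorem}

The equivariant method starts from the $r$-tuples with disjoint supports and looks for a tuple with equal images. We go in the opposite direction. We start from the $r$-tuples with equal images, which include the diagonal ones, and look for a tuple with disjoint supports. If there is none, then recording which vertices are used twice gives a map to $\Delta$. On the diagonal this map equals $p$, so it is essential. But in a tuple that uses \emph{every} vertex twice, the supports have total size at least $2n$. Such tuples form a set with no compactly supported cohomology below degree $2n-r(d+1)\ge n$, which is a contradiction. The details are in \S\ref{s:pcoin}. For earlier related arguments see Remark \ref{r:ideas}.

It is natural to hope that the Leray condition can be replaced by $\dim Y\le d$. This would prove the conjecture of \cite{BFZ}. However, the resulting statement is false already for $r=2$.

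\begin{Theorem}\label{t:example}
For each integer $C\ge0$ there are an integer $d$, a compact space $Z$, a map $p\colon Z\to\Delta^{n-1}$ with $n=2(d+1)+C$, and a map $f$ from $Z$ to a $d$-dimensional polyhedron such that
\begin{itemize}
\item $p$ is essential over every field of characteristic different from $2$, and
\item any two points of $Z$ with disjoint supports have distinct $f$-images.
\end{itemize}
\end{Theorem}

The proof, in \S\ref{s:pexample}, is independent of the Coincidence Theorem.

\subsection{Hyperplanes, vector bundles and transversals}\label{s:appl}

Hyperplanes in $\R^d$ are \define{in general position} if any $d$ of them have exactly one common point and no $d+1$ of them have a common point. Then any $d+1$ of them \define{form} a simplex, namely the one whose facets they span.

\begin{Theorem}[Dual Tverberg]\label{t:dual}
Any $r(d+1)$ hyperplanes in general position in $\R^d$ can be split into $r$ groups of $d+1$ so that the $r$ simplices formed by the groups have a common interior point.
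\end{Theorem}

This settles \cite[Conjecture 1]{Ka08}. Karasev proved it there for prime powers $r$, and the existence of a common point for $d=2$ goes back to Roudneff \cite{Ro}; see also the survey \cite{BS}. The smallest case not covered by these results is that of $24$ planes in $\R^3$. The colorful version of the conjecture is false \cite{LY,CS}. Theorem \ref{t:dual} is proved in \S\ref{s:pdual}.

The next result is a Tverberg theorem with parameters. For a real vector bundle $\xi$ of rank $d$ over $Y$ we denote by $e(\xi)\in H^d(Y)$ its Euler class. The bundle is assumed to be oriented unless $\F$ has characteristic $2$.

\begin{Theorem}\label{t:bundle}
Let $\xi$ be a vector bundle of rank $d$ over a compact space $Y$ such that $e(\xi)\ne0$. Let $s_1,\ldots,s_n$ be sections of $\xi$, where $n\ge r(d+1)$. Then there are a point $y\in Y$ and a partition $[n]=\sigma_1\sqcup\ldots\sqcup\sigma_r$ such that
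$$0\in\conv\{s_v(y):v\in\sigma_a\}\quad\text{for each}\quad a=1,\ldots,r.$$
\end{Theorem}

This is proved in \S\ref{s:pbundle}. It has the following consequence.

\begin{Theorem}\label{t:trans}
Let $m\ge0$, let $r_0,\ldots,r_m$ be arbitrary positive integers, and let $X_0,\ldots,X_m\subset\R^{d+m}$ be sets with $|X_i|=r_i(d+1)$. Then each $X_i$ can be split into $r_i$ parts so that one $m$-dimensional affine subspace meets the convex hulls of all the $r_0+\ldots+r_m$ parts.
\end{Theorem}

Tverberg and Vre\'cica \cite{TV} conjectured this conclusion for $|X_i|=r_i(d+1)-d$. They proved their conjecture for $d=1$, and Theorem \ref{t:trans} for $d=2$. Karasev \cite{Ka07}, extending results of \v Zivaljevi\'c and Vre\'cica, proved the conjecture when all the $r_i$ are powers of one prime $q$ and $qd$ is even. See \cite[\S1]{BMZ} for a list of known cases and a colorful version. Theorem \ref{t:trans} needs $d$ more points in each set, but no condition on the $r_i$ and no parity condition.

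\begin{proof}[Proof of Theorem \ref{t:trans} assuming Theorem \ref{t:bundle}]
We follow the usual proof of the central transversal theorem \cite{ZV,Dl}. Take $\F=\Z_2$. Let $Y$ be the Grassmannian of $(m+1)$-dimensional linear subspaces $L\subset\R^{d+m+1}$, and let $\xi$ be the bundle with fiber $L^\perp$. By orthogonal projection, each vector of $\R^{d+m+1}$ defines a section of $\xi$. Any $m+1$ independent vectors define a section of $\xi^{\oplus(m+1)}$ with exactly one zero, and this zero is transversal. Hence $e(\xi)^{m+1}\ne0$.

Let $T_i\subset Y$ be the set of those $L$ for which $X_i\times\{1\}$ has a partition into $r_i$ parts whose convex hulls all meet $L$. This set is closed. Apply Theorem \ref{t:bundle} to the sections defined by the vectors of $X_i\times\{1\}$. We see that $e(\xi)$ restricts to zero on each compact set disjoint from $T_i$.

If $T_0\cap\ldots\cap T_m=\emptyset$, then $Y$ is the union of compact sets $Y_0,\ldots,Y_m$ with $Y_i\cap T_i=\emptyset$. This gives $e(\xi)^{m+1}=0$, a contradiction. So some $L$ belongs to all the $T_i$. Its intersection with $\R^{d+m}\times\{1\}$ is the required affine subspace.
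\end{proof}

\section{Proofs}\label{s:proofs}

We use the following standard facts about locally compact spaces, see \cite[Chapters II and IV]{Br} and, for the last one, \cite[\S VIII.7]{Do}.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{c:exact} If $A\subset X$ is closed, then the sequence $H^i_c(X\setminus A)\to H^i_c(X)\to H^i_c(A)$ is exact. If moreover $X$ is compact, then $H^i(X,A)=H^i_c(X\setminus A)$.
\item\label{c:kun} $H^*_c(X\times X')\cong H^*_c(X)\otimes H^*_c(X')$.
\item\label{c:leray} A map $g\colon X\to Y$ has the Leray spectral sequence $H^i_c(Y;R^jg_!\F)\Rightarrow H^{i+j}_c(X)$, where the sheaf $R^jg_!\F$ has stalks $H^j_c(g^{-1}y)$. In particular:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $H^j_c(g^{-1}y)=0$ for all $y$ and all $j<m$, then $H^j_c(X)=0$ for $j<m$;
\item if $\dim Y\le d$ and $H^j_c(g^{-1}y)=0$ for all $y$ and all $j>e$, then $H^j_c(X)=0$ for $j>d+e$;
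\item if $g$ is proper and its fibers are nonempty and acyclic, then $g^*$ is an isomorphism on $H^*_c$ (the Vietoris--Begle theorem).
\end{enumerate}
\item\label{c:dual} If $P\subset\R^m$ is closed, then $H^i_c(P)$ is isomorphic to the singular homology group $H_{m-i}(\R^m,\R^m\setminus P)$.
\end{enumerate}

\subsection{Proof of the Coincidence Theorem \ref{t:coin}}\label{s:pcoin}

Since $p$ is essential, $Z$ is nonempty. So we may assume that $r\ge2$. We may also replace $Y$ by the compact space $fZ$. Consider the compact space
$$E:=\{(z_1,\ldots,z_r)\in Z^r\ :\ fz_1=\ldots=fz_r\}.$$
For $v\in[n]$ define $\varphi_v\colon E\to\R$ by
$$\varphi_v(z_1,\ldots,z_r):=\sum_{a<b}\min\{p_v(z_a),p_v(z_b)\}.$$
This number is positive if and only if $v$ belongs to the supports of at least two of the $z_a$.

Suppose that the theorem is false. Then $\varphi_1+\ldots+\varphi_n>0$ on $E$, and we obtain a map
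$$\varphi:=\frac{(\varphi_1,\ldots,\varphi_n)}{\varphi_1+\ldots+\varphi_n}\colon E\to\Delta.$$
Put $O:=\varphi^{-1}\mathring\Delta$. We have $\varphi(z,\ldots,z)=p(z)$. So the nonzero homomorphism $p^*$ factors through $H^{n-1}(E,\varphi^{-1}\partial\Delta)$. By \ref{c:exact},
\begin{equation}\label{e:nonzero}
H^{n-1}_c(O)\ne0.
\end{equation}

Let $O_y$ be the fiber over $y$ of the map $O\to Y$ taking a tuple to its common image. Then $O_y$ is the union of the pairwise disjoint \emph{pieces}
$$Z_{y,\sigma_1}\times\ldots\times Z_{y,\sigma_r},$$
where $(\sigma_1,\ldots,\sigma_r)$ runs over the tuples of faces covering each vertex at least twice. Call $s=|\sigma_1|+\ldots+|\sigma_r|$ the \emph{size} of the piece. We have $s\ge2n$. By the Leray condition, $H^i_c(Z_{y,\sigma_a})=0$ for $i<|\sigma_a|-(d+1)$. So by \ref{c:kun} the groups $H^i_c$ of a piece vanish for $i<s-r(d+1)$. Since $s-r(d+1)\ge2n-n$, they vanish for all $i<n$.

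Supports can only shrink under passage to a limit. Hence the union $O_y^s$ of the pieces of size at most $s$ is closed in $O_y$, and $O_y^s\setminus O_y^{s-1}$ is the topological disjoint union of the pieces of size $s$. By \ref{c:exact} and induction on $s$ we get $H^i_c(O_y)=0$ for $i<n$.

This holds for every $y$. So $H^i_c(O)=0$ for $i<n$ by \ref{c:leray}.a, contrary to \eqref{e:nonzero}.\qed

\subsection{Proof of Theorems \ref{t:acyclic} and \ref{t:bundle}}\label{s:pbundle}

\begin{proof}[Proof of Theorem \ref{t:acyclic}.a]
Take $Z=\Delta$ and $p=\mathrm{id}$. By the Coincidence Theorem \ref{t:coin} it suffices to show that $f$ is a $(d+e)$-Leray map. Fix $y$ and $\sigma$, and put $P:=f^{-1}y\cap\sigma$. The inclusion of the interior into a manifold with boundary is a homotopy equivalence. So by \ref{c:dual}
$$H^i_c(P\cap\mathring\sigma)\cong H_{\dim\sigma-i}(\mathring\sigma,\mathring\sigma\setminus P)\cong H_{\dim\sigma-i}(\sigma,\sigma\setminus P).$$
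Thus we have to prove that $H_j(\sigma,\sigma\setminus P)=0$ for $j>d+e$.

Each element of this group comes from $H_j(\sigma,B)$ for some compact polyhedron $B\subset\sigma\setminus P$. Take an open neighborhood $U$ of $y$ disjoint from $fB$, and put $A:=\sigma\setminus f^{-1}U$. Take a compact polyhedron $B'$ such that
$$B\subset A\subset B'\subset\sigma\setminus P.$$
The fibers of $f\colon\sigma\setminus A\to U\cap f\sigma$ are the compact sets $f^{-1}y'\cap\sigma$. So $H^j(\sigma,A)=H^j_c(\sigma\setminus A)=0$ by \ref{c:leray}.b. Hence the restriction $H^j(\sigma,B')\to H^j(\sigma,B)$ is zero. Then the dual homomorphism $H_j(\sigma,B)\to H_j(\sigma,B')$ is zero, and so is our element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:acyclic}.b]
Let $n=r(d+1)-1$. For $x\in\Delta$ let $t(x)$ be the $(d+1)$-st largest coordinate of $x$, counted with multiplicity. Define $f\colon\Delta\to[0,1]^n$ by
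$$f(x)_v:=\max\{x_v-t(x),0\}.$$
At most $d$ coordinates of $f(x)$ are nonzero, so $f$ maps into a $d$-dimensional polyhedron. If $f(x)=f(x')\ne0$, then the supports of $x$ and $x'$ intersect. If $f(x)=0$, then the support of $x$ has at least $d+1$ elements. Since $n<r(d+1)$, the map $f$ is an almost $r$-embedding.

Take $y\in f\sigma$ and put $s:=\sum_v y_v$. If $s=1$, then $f^{-1}y=\{y\}$. If $s<1$, then $f^{-1}y\cap\sigma$ consists of the points $y+(1-s)u$, where $u\in\sigma$ is such that the set $\{v:u_v=\max u\}$ contains $\supp y$ and has at least $d+1$ elements. The set of such $u$ is star-shaped with respect to the barycenter of $\sigma$.
\end{proof}

The following form of a standard cup product argument is used here and in \S\ref{s:pexample}.

\begin{Lemma}\label{l:ess}
Let $Y$ be compact, $0\ne\alpha\in H^j(Y)$, and let $Z\subset\Delta\times Y$ be closed. If $1\times\alpha$ restricts to zero on every compact set disjoint from $Z$, then the projection $Z\to\Delta$ is essential.
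\end{Lemma}

\begin{proof}
Put $X:=\Delta\times Y$ and $A:=\partial\Delta\times Y$. Let $u$ generate $H^{n-1}(\Delta,\partial\Delta)$. Suppose that $u\times1$ vanishes on $(Z,Z\cap A)$. By continuity of \v Cech cohomology it vanishes on $(N,N\cap A)$ for some closed neighborhood $N$ of $Z$. So it comes from $H^{n-1}(X,N\cup A)$. By hypothesis $1\times\alpha$ comes from $H^j(X,N')$, where $N'$ is the closure of $X\setminus N$. Since $N\cup N'=X$, the product $u\times\alpha\in H^{n-1+j}(X,A)$ is zero. This contradicts \ref{c:kun}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bundle}]
Let
$$Z:=\Big\{(x,y)\in\Delta\times Y\ :\ \sum_v x_vs_v(y)=0\Big\},$$
with the projections $p\colon Z\to\Delta$ and $f\colon Z\to Y$. Outside $Z$ the pullback of $\xi$ has a nowhere zero section. So $p$ is essential by Lemma \ref{l:ess} for $\alpha=e(\xi)$. The set $Z_{y,\sigma}$ is cut out of $\mathring\sigma$ by $d$ linear equations. Hence it is empty or is an open cell of dimension at least $\dim\sigma-d$, and so $f$ is a $d$-Leray map.

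The Coincidence Theorem \ref{t:coin} gives $r$ points of $Z$ over one point $y$ with pairwise disjoint supports. Extend these supports arbitrarily to a partition of $[n]$.
\end{proof}

\subsection{Proof of the Dual Tverberg Theorem \ref{t:dual}}\label{s:pdual}

We may assume that $r\ge2$. Put $n=r(d+1)$. Let the hyperplanes be the zero sets of the functions $h_v(y)=\langle\nu_v,y\rangle-b_v$, $v\in[n]$. Any $d$ of the normals $\nu_v$ are linearly independent. Let $B$ be the convex hull of the vertices of the arrangement, i.e., of the points lying on $d$ hyperplanes. Take $\eps>0$ so small that at each $y\in B$ the inequality $|h_v(y)|\le\eps$ holds for at most $d$ indices $v$.

Informally, we look for a point $y$ and $r$ disjoint linear dependencies $c$ of the normals whose signs agree with the signs of the $h_v(y)$. There are no dependencies over the small faces of $\Delta$. To cover these faces we add weights $\mu$ on the hyperplanes passing near $y$. We make $\mu$ a part of the value of $f$, and this will force it to vanish in the end.

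Let $Z$ be the compact set of all $(y,\mu,c)\in B\times[0,1]^n\times\R^n$ such that
\begin{itemize}
\item $\sum_v c_v\nu_v=0$ and $\sum_v(\mu_v+|c_v|)=1$;
\item if $|h_v(y)|>\eps$, then $\mu_v=0$ and $c_vh_v(y)\ge0$.
\end{itemize}
Define $p_v(y,\mu,c):=\mu_v+|c_v|$ and $f(y,\mu,c):=(y,\mu)$.

\medskip
\emph{Step 1. The map $f$ is $d$-Leray.}
Fix $(y,\mu)\in fZ$ and put $\rho:=\supp\mu$. Then $|h_v(y)|\le\eps$ for $v\in\rho$, and so $|\rho|\le d$. Only the faces $\sigma$ with $|\sigma|>d+1$ have to be considered. For them $Z_{(y,\mu),\sigma}$ is empty unless $\rho\subset\sigma$ and $\sum_v\mu_v<1$. In the latter case consider the linear space
$$L_\sigma:=\Big\{c\in\R^\sigma\ :\ \sum_v c_v\nu_v=0\Big\},\qquad\dim L_\sigma=|\sigma|-d.$$
The set $Z_{(y,\mu),\sigma}$ consists of those $c\in L_\sigma$ of $\ell_1$-norm $1-\sum_v\mu_v$ whose coordinates in $\sigma\setminus\rho$ are nonzero, some of them with prescribed signs. There is no sign condition on the coordinates in $\rho$. Each choice of signs on the nonempty set $\sigma\setminus\rho$ defines an open convex cone in $L_\sigma$ that does not contain $0$. Hence $Z_{(y,\mu),\sigma}$ is a topological disjoint union of open cells of dimension $\dim L_\sigma-1=\dim\sigma-d$.

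\medskip
\emph{Step 2. The map $p$ is essential.}
Put
$$Z':=\Big\{(x,y)\in\Delta\times B\ :\ \sum_v x_vh_v(y)\nu_v=0\Big\}.$$
The fibers of the projection $p'\colon Z'\to\Delta$ are convex. Let us show that they are nonempty. By compactness it suffices to do so for $x\in\mathring\Delta$. Let $y\in\R^d$ minimize $\sum_v x_vh_v^2$. Then $\sum_v x_vh_v(y)\nu_v=0$, and we have to check that $y\in B$.

Take the closed cell of the arrangement that contains $y$ in its relative interior, and a vector $u$ in the recession cone of this cell. Then $h_v(y)\langle\nu_v,u\rangle\ge0$ for all $v$, and $\langle\nu_v,u\rangle=0$ whenever $h_v(y)=0$. Since $\sum_v x_vh_v(y)\langle\nu_v,u\rangle=0$ and all $x_v>0$, the vector $u$ is orthogonal to all the normals. So $u=0$, the cell is bounded, and $y\in B$.

Thus $p'$ is essential by \ref{c:leray}.c. Define $j\colon Z'\to Z$ by $j(x,y):=(y,\mu,c)$, where
$$\mu_v:=\frac{x_v\max\{\eps-|h_v(y)|,0\}}{S},\qquad c_v:=\frac{x_vh_v(y)}{S},\qquad S:=\sum_v x_v\max\{\eps,|h_v(y)|\}.$$
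The point $pj(x,y)$ has the same support as $x$. So $pj$ and $p'$ are linearly homotopic as maps of pairs $(Z',(p')^{-1}\partial\Delta)\to(\Delta,\partial\Delta)$. Hence $p$ is essential.

\medskip
\emph{Step 3. The simplices.}
The Coincidence Theorem \ref{t:coin} gives points $(y,\mu,c^1),\ldots,(y,\mu,c^r)\in Z$ with pairwise disjoint supports $\tau_1,\ldots,\tau_r$. Each $\tau_a$ contains $\supp\mu$, so $\mu=0$. Thus $c^a$ is a nonzero dependency of the normals with support $\tau_a$, and $|\tau_a|\ge d+1$. Since $n=r(d+1)$, the $\tau_a$ form a partition of $[n]$ into sets of size $d+1$. Each $c^a$ has $\ell_1$-norm $1$, so it is determined by $\tau_a$ up to sign.

Now let $\eps\to0$. Along a subsequence the vectors $c^1,\ldots,c^r$ are constant and the points $y$ converge. Denote the limit again by $y$. Then
$$c^a_vh_v(y)\ge0\quad\text{for all } a \text{ and all } v\in\tau_a.$$
The function $\sum_v c^a_vh_v$ is a constant $\gamma_a$. This constant is positive because not all the hyperplanes of $\tau_a$ pass through $y$. So the functions $c^a_vh_v/\gamma_a$, $v\in\tau_a$, are the barycentric coordinates of the simplex formed by $\tau_a$. Hence $y$ lies in all the $r$ simplices.

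At most $d$ hyperplanes pass through $y$, their normals are independent, and each of them belongs to only one group. So a small shift of $y$ makes all the above inequalities strict.\qed

\subsection{Proof of Theorem \ref{t:example}}\label{s:pexample}

We first map $\Delta$ to the lattice of flats of a graph. Any two points with disjoint supports that are identified by this map will be almost antipodal with respect to one of three auxiliary maps. The following lemma separates almost antipodal points at the cost of two dimensions of the target, whatever the dimension of the space in which they lie. Its proof multiplies away torsion obstructions, in the spirit of \cite{Oz}. We write $S^2=\C\cup\{\infty\}$.

\begin{Lemma}[Separation of Antipodes]\label{l:anti}
Let $U$ be a finite-dimensional normed space with closed unit ball $D$. There are a number $\eps(U)\in(0,1/2]$ and a map $g\colon D\times S^2\to S^2$ such that
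\begin{itemize}
\item the degree of $g(w,\cdot)$ is a power of $2$, and
\item if $\|w\|\ge1/6$ and $\|w+w'\|\le\eps(U)$, then no $y\in S^2$ satisfies $g(w,y)=g(w',y)=1$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\Omega$ be the space of maps $S^2\to S^2$ fixing $\infty$. Let $\Z_2$ act on $\Omega$ by multiplying the values by $-1$. This action preserves the degree and commutes with the loop sum. The components of $\Omega$ are simple spaces.

We construct by induction on $i$ an equivariant map $\gamma$ from the antipodal sphere $S^i$ to a component of $\Omega$ whose degree is a power of $2$. For $i=1$ use a path from $\mathrm{id}$ to $-\mathrm{id}$. Given $\gamma$ on $S^i\subset S^\infty$, the obstruction to extending it to $S^{i+1}$ after a change on the $i$-cells lies in $H^{i+1}(\Z_2;\pi_i\Omega)$. This group is annihilated by $2$. The pointwise loop sum of $\gamma$ with itself is equivariant, and has twice the degree and twice the obstruction cocycle. This proves the inductive step.

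Take such a map $\gamma$ on the unit sphere of $U\oplus\R$. Let $\theta(w)$ be the normalization of the vector $(w,\max\{1/6-\|w\|,0\})$, and put $g(w,y):=\gamma(\theta(w))(y)$. If $\|w\|\ge1/6$, then $g(-w,y)=-g(w,y)$. So the second property holds for $w'=-w$. By compactness it holds whenever $\|w+w'\|$ is small enough.
\end{proof}

For a set $\sigma$ of edges of a graph let $\cl\sigma$ be the set of edges whose ends are joined by a path in $\sigma$. The sets of this form are called \emph{flats}. The \emph{rank} $\rk\sigma=\rk\cl\sigma$ is the number of edges of a maximal forest in $\sigma$. The set $\sigma$ is \emph{spanning} if it connects all the vertices. For an edge $v$ put $\chi_v(\sigma):=1$ if $v\in\sigma$ and $\chi_v(\sigma):=-1$ otherwise.

\begin{Lemma}\label{l:graph}
Let $L,K\ge2$ be integers and $k:=2LK-1$. There is a connected loopless multigraph $\Gamma$ with $k+1$ vertices and $2k+1$ edges with the following properties.
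\begin{enumerate}[label=\textup{(\alph*)}]
\item Each proper subset $G$ of the edge set satisfies $|G|\le2\rk G$.
\item To each spanning set $\sigma$ one can assign vectors $\psi_1\sigma\in\R^2$ and $\psi_2\sigma\in\R^{2L}$ so that $\max\{\|\psi_1\sigma\|_\infty,\|\psi_2\sigma\|_\infty\}=1$, and for disjoint spanning sets $\sigma,\sigma'$
$$\|\psi_1\sigma+\psi_1\sigma'\|_\infty\le1/L\quad\text{and}\quad\|\psi_2\sigma+\psi_2\sigma'\|_\infty\le2/K.$$
\end{enumerate}
\end{Lemma}

\begin{proof}
The vertices of $\Gamma$ are $0,1,\ldots,k$, taken modulo $k+1$. The edges are $s_i=\{i,i+1\}$ for $i=0,\ldots,k$ and $c_i=\{0,i\}$ for $i=1,\ldots,k$.

(a) Delete one edge and split the other edges into $k$ pairs as follows.
\begin{itemize}
\item If $s_i$ is deleted, take $\{s_{j-1},c_j\}$ for $1\le j\le i$ and $\{c_j,s_j\}$ for $i<j\le k$.
\item If $c_i$ is deleted, take $\{s_{j-1},c_j\}$ for $1\le j<i$, then $\{s_{i-1},s_i\}$, and $\{c_j,s_j\}$ for $i<j\le k$.
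\end{itemize}
Any choice of one edge from each pair connects every vertex to $0$, so it is a tree. Thus $G$ is a union of two forests.

(b) Let $\mathcal G$ be the graph whose vertices are the spanning sets, two of them being adjacent if they are disjoint. A spanning set has at least $k$ edges. So for adjacent $\sigma,\sigma'$ we have
\begin{equation}\label{e:flip}
\chi_v(\sigma')=-\chi_v(\sigma)\quad\text{for all edges $v$ with at most one exception.}
\end{equation}
Call $\sigma$ \emph{$v$-loose} if it has a neighbor $\sigma'$ with $v\notin\sigma\cup\sigma'$. Let $D_v(\sigma)\in[0,\infty]$ be the distance in $\mathcal G$ from $\sigma$ to the nearest $v$-loose set. Put
$$\psi_1\sigma:=\big(\chi_v(\sigma)\min\{1,D_v(\sigma)/L\}\big)_{v=s_0,s_k}.$$
Cut the sequence $s_0,\ldots,s_k$ into $2L$ segments of length $K$. Let the coordinates of $\psi_2\sigma$ be the averages of $\chi_v(\sigma)$ over these segments.

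Let $\sigma,\sigma'$ be adjacent. The inequality for $\psi_2$ follows from \eqref{e:flip}. For $\psi_1$ take $v\in\{s_0,s_k\}$. If $v\notin\sigma\cup\sigma'$, then both $v$-coordinates are zero. Otherwise $\chi_v(\sigma')=-\chi_v(\sigma)$, and the absolute values of the $v$-coordinates differ by at most $1/L$.

It remains to show that $\|\psi_1\sigma\|_\infty<1$ implies $\|\psi_2\sigma\|_\infty=1$. Let $\tau$ be $s_0$-loose. Then $\tau$ and one of its neighbors split the edges other than $s_0$ into two spanning trees. The only such edges at the vertex $1$ are $c_1$ and $s_1$, so each tree contains exactly one of them. Delete the leaf $1$ from both trees and repeat. We obtain
$$\chi_{c_i}(\tau)=-\chi_{s_i}(\tau)\quad\text{for } i=1,\ldots,k.$$
Symmetrically, an $s_k$-loose set $\tau$ satisfies $\chi_{c_i}(\tau)=-\chi_{s_{i-1}}(\tau)$ for $i=1,\ldots,k$.

If $\|\psi_1\sigma\|_\infty<1$, then $\sigma$ is at distance less than $L$ from a loose set of each kind. By \eqref{e:flip}, in each of the two systems of equations fewer than $L$ fail for $\sigma$. So the sequence $\chi_{s_0}(\sigma),\ldots,\chi_{s_k}(\sigma)$ has fewer than $2L$ sign changes. Hence it is constant on one of the segments.
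\end{proof}

\begin{proof}[Proof of Theorem \ref{t:example}]
\emph{Step 1. The parameters.}
Put $M:=C+12$. Let $U_1$ be the direct sum of $2^M-1$ copies of $\R^2$. Here and below the norm on a direct sum is the sum of the $\ell_\infty$-norms of the components. Choose $L$ with $1/L\le\eps(U_1)$. Then let $U_2$ be the direct sum of $2^M-1$ copies of $\R^{2L}$, and choose $K$ with $2/K\le\eps(U_2)$.

Take the disjoint union of $M$ copies of the graph $\Gamma$ from Lemma \ref{l:graph}. Let its $n=M(2k+1)$ edges be the vertices of $\Delta$. Call a nonempty flat \emph{full} if it is a union of entire copies of $\Gamma$, and \emph{partial} otherwise. Index the summands of $U_1$ and of $U_2$ by the $2^M-1$ full flats. Let $U_0$ be the direct sum of copies of $\R$ indexed by the partial flats.

\medskip
\emph{Step 2. Maps of the simplex.}
Let $W$ be the simplicial complex of chains of nonempty flats. The total rank is $Mk$, so $\dim W=Mk-1$. The rule $\sigma\mapsto\cl\sigma$ defines a simplicial map $f_0$ from the barycentric subdivision of $\Delta$ to $W$.

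For $j=0,1,2$ we define a map $\Psi_j$ from $\Delta$ to the unit ball of $U_j$, linear on the simplices of the barycentric subdivision. At the barycenter of a face $\sigma$ only the component indexed by $G:=\cl\sigma$ may be nonzero. It is defined as follows.
\begin{itemize}
\item For a partial flat $G$ fix an edge $v_G\in G$ in a copy of $\Gamma$ not contained in $G$. The $G$-component of $\Psi_0$ is $\chi_{v_G}(\sigma)$, and $\Psi_1=\Psi_2=0$.
\item For a full flat $G$ fix a copy $\Gamma_G$ contained in $G$. The $G$-component of $\Psi_j$ is $\psi_j(\sigma\cap\Gamma_G)$ for $j=1,2$, and $\Psi_0=0$.
\end{itemize}
Write $\Psi_j\sigma$ for the value at the barycenter of $\sigma$. If $\sigma\cap\sigma'=\emptyset$ and $\cl\sigma=\cl\sigma'=G$, then
\begin{equation}\label{e:faces}
\|\Psi_j\sigma+\Psi_j\sigma'\|\le\eps(U_j)\ \text{ for each } j,\qquad\|\Psi_j\sigma'\|=1\ \text{ for some } j.
\end{equation}
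For full $G$ this is Lemma \ref{l:graph}.b. For partial $G$ let $G'$ be the part of $G$ in the copy containing $v_G$. Each of $\sigma,\sigma'$ has at least $\rk G'$ edges in $G'$. By Lemma \ref{l:graph}.a they partition $G'$, and so $\Psi_0\sigma=-\Psi_0\sigma'$.

Now let $x,x'\in\Delta$ have disjoint supports and $f_0x=f_0x'$. We claim that
\begin{equation}\label{e:points}
\|\Psi_jx+\Psi_jx'\|\le\eps(U_j)\ \text{ for each } j,\qquad\|\Psi_jx\|\ge1/6\ \text{ for some } j.
\end{equation}
Let $\lambda_G$ be the barycentric coordinates of $f_0x$ in $W$. The $G$-component of $\Psi_jx$ is $\lambda_G$ times a convex combination of the $\Psi_j\sigma$ with $\sigma\subset\supp x$ and $\cl\sigma=G$. The same holds for $x'$. So the first part of \eqref{e:points} follows by averaging \eqref{e:faces}. For the second part take $G$ with $\lambda_G>0$, a face $\sigma'\subset\supp x'$ with $\cl\sigma'=G$, and $j$ with $\|\Psi_j\sigma'\|=1$. The above convex combination is within $1/2$ of $-\Psi_j\sigma'$. So the $G$-component of $\Psi_jx$ has norm at least $\lambda_G/2$. Summing over $G$ we get $\sum_j\|\Psi_jx\|\ge1/2$, which proves \eqref{e:points}.

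\medskip
\emph{Step 3. The space $Z$.}
Let $g_j$ be the map given by the Separation of Antipodes Lemma \ref{l:anti} for $U_j$. Define
$$\Phi\colon\Delta\times(S^2)^3\to(S^2)^3\quad\text{by}\quad\Phi(x,y_0,y_1,y_2):=\big(g_j(\Psi_jx,y_j)\big)_{j=0,1,2}.$$
Put $Z:=\Phi^{-1}(1,1,1)$, and let $p\colon Z\to\Delta$ be the projection. The $\Phi$-pullback of the fundamental cohomology class of $(S^2)^3$ is $1\times\alpha$, where $\alpha$ is this fundamental class multiplied by a power of $2$. The pullback vanishes outside $Z$. So by Lemma \ref{l:ess} the map $p$ is essential unless $\F$ has characteristic $2$.

Define $f\colon Z\to W\times(S^2)^3$ by $f(x,y_0,y_1,y_2):=(f_0x,y_0,y_1,y_2)$. The target has dimension $d=Mk+5$, and
$$n=2Mk+M=2(d+1)+C.$$
Suppose that two points of $Z$ with disjoint supports have the same image. Their projections $x,x'$ satisfy \eqref{e:points}, and $g_j(\Psi_jx,y_j)=g_j(\Psi_jx',y_j)=1$ for each $j$. This contradicts Lemma \ref{l:anti}.
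\end{proof}

\section{Discussion and open problems}\label{s:disc}

\begin{Remark}\label{r:ideas}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The closest relatives of the argument in \S\ref{s:pcoin} are the topological colorful Helly theorem of Kalai and Meshulam \cite{KM} and the proof of the colorful Carath\'eodory theorem by Meunier, Mulzer, Sarrabezolles and Stein \cite{MMSS}. Both combine a Sperner-type argument with a homological or dimensional count, and the Leray condition is modelled on \cite{KM}. Leray and Vietoris--Begle arguments were recently applied to the affine Tverberg theorem by Avvakumov and Karasev \cite{AK}. The point of our proof is that the Sperner-type condition is supplied by the diagonal of the fiber product, while the count is made in each fiber separately. This is why nothing has to be known about $Y$.

\item For an affine map $f\colon\Delta\to\R^d$ one need not pass to the fibers. The tuples in $O$ with given supports of total size $s\ge2n$ form an open cell of dimension at least $s-r-(r-1)d$, if there are any. So \eqref{e:nonzero} fails as soon as $n\ge(r-1)(d+1)+1$, and we recover Tverberg's theorem with its sharp bound. The $d$ additional vertices in our results are the price of arguing fiber by fiber.

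\item Schnider and Sober\'on \cite{SS} proved a different Tverberg theorem for hyperplanes, valid for all $r$ and stated in terms of regression depth. There a single hyperplane through the point already counts as a part. In \S\ref{s:pdual} such parts are excluded by means of the weights $\mu$.
\end{enumerate}
\end{Remark}

\begin{Remark}[Open problems]\label{r:open}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Is there an almost $r$-embedding $\Delta^{r(d+1)-1}\to\R^d$ for some $r$ and $d$? By Theorem \ref{t:acyclic}.a, over every field such a map would have a set $f^{-1}y\cap\sigma$ with nonzero cohomology in a positive degree.

\item Does Theorem \ref{t:example} have an analogue for $r\ge3$, over some field? Our construction uses that a spanning set almost determines any spanning set disjoint from it. For three or more sets this is no longer so.

\item Theorem \ref{t:acyclic}.a is sharp for polyhedral targets. What is the least number of vertices that suffices for maps to $\R^d$ with acyclic point preimages on all faces? What is the least number of sections that suffices in Theorem \ref{t:bundle}?

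\item Does Theorem \ref{t:dual} hold for arrangements of pseudohyperplanes?
\end{enumerate}
\end{Remark}

\end{document}
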